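# Filling Just Over Half of a Crossword is Very Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of placing dictionary words in a crossword grid with $n$ slots, over an alphabet of $\ell$ letters. Gourvès, Harutyunyan, Lampis and Melissinos ruled out $2^{o(n^2)}$-time algorithms for filling the whole grid, assuming the randomized ETH. Refutations of the ETH have since been announced, so the lasting content of such a theorem is its reduction. We give a deterministic reduction that applies to every approximation ratio above the trivial $\frac12$. For any $1\le t\le n/2$, it encodes a 3-SAT formula with $\Omega(tn\log\ell)$ clauses in a crossword with $n$ slots, in time $\ell^{O(n)}$. If the formula is satisfiable, the grid can be filled completely. Otherwise, no solution fills a $(\frac12+\frac tn)$-fraction of its cells. Up to a constant factor, the size of the formula matches the exponent of a simple $\ell^{O(tn)}$-time algorithm that achieves this ratio.

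As a consequence, under the Satisfiability Hypothesis, which the refutations leave standing, every fixed ratio above $\frac12$ needs time $2^{n^{2-o(1)}}$. For $0<\alpha<1$, the optimal time for ratio $\frac12+n^{-\alpha}$ is $2^{n^{2-\alpha\pm o(1)}}$. Finally, we show that ratio $\frac12+n^{-1+\theta}$ is NP-hard for every $\theta>0$. All these lower bounds hold for two letters and for grids that can be filled completely, with or without word reuse.

## 1 Introduction

In a fill-in crossword the player receives a grid and a list of words, and must write words in the slots so that crossing words agree. Two questions arise: whether every slot can be filled (CP-Dec), and what the largest total weight of the written letters can be (CP-Opt). For the second there is an obvious strategy. Filling only the horizontal slots, or only the vertical ones, avoids all conflicts and secures half of the optimum. We ask how much time it costs to do any better.

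CP-Dec is a classical NP-complete problem [11, GP14]; see also [8]. Gourvès, Harutyunyan, Lampis and Melissinos [13] studied it in terms of the number $n$ of slots. They gave an $O^*(\ell^{n^2/4})$ algorithm for alphabets of size $\ell$. Their main theorem excludes time $2^{o(n^2)}$, for $\ell=2$, under the randomized Exponential Time Hypothesis (ETH). For CP-Opt they achieved ratio $\frac12+\frac tn$ in polynomial time for every constant $t$, and they showed that $\frac12+\epsilon$ is hard under the Unique Games Conjecture (UGC). The latter result uses an alphabet that depends on $\epsilon$, and grids that can only be filled almost completely. They asked whether the randomness and the UGC can be dispensed with.

The status of both assumptions changed in 2026. A proof of the UGC has been announced [18], and two preprints refute the ETH [6, 17]. The best resulting bound we know of for 3-SAT with $s$ clauses is $2^{O(s/\sqrt{\log s})}$; see [16]. The same techniques reach crosswords. With two letters and word reuse, counting the ways to letter the shared cells amounts to contracting a tensor network with at most $n^2/4$ wires and degree at most $n$. By [17, Theorem D.1], as quoted in [22], this takes time $O^*(2^{O(n^2/\sqrt{\log n})})$. If these announcements are correct, both the hypothesis and the conclusion of the main theorem of [13] are false. None of our proofs uses the announced results.

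**Our Results.** Our main result (Theorem 12) is a reduction that needs no hypothesis. For all $1\le t\le n/2$ and $\ell\ge2$, it shows that a crossword with $n$ slots can encode $\Omega(tn\log\ell)$ clauses, with a gap between filling all the cells and filling a $(\frac12+\frac tn)$-fraction of them. On the other side, this ratio can be achieved by guessing $O(tn\log\ell)$ bits (Theorem 4).

For $t=\Theta(n)$ the reduction gives the implication proved in [13], without randomness and for every fixed ratio above $\frac12$ instead of exact solutions. It also gives lower bounds that survive the ETH. Under the Satisfiability Hypothesis, the exponent of the running time is determined up to a factor $n^{o(1)}$ for every ratio $\frac12+\epsilon n^{-\alpha}$ with $0\le\alpha<1$ (Corollary 13). Moreover, beating the exponent $n^2/\sqrt{\log n}$, even for a $0.51$-approximation, would beat the announced algorithms for 3-SAT (Corollary 14). This last statement needs a reduction of linear size. Constant-query PCPs of length $s\log s$ or more [7, 12] lose too much to give it.

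In Section 4 we turn to polynomial time and prove that ratio $\frac12+n^{-1+\theta}$ is NP-hard (Theorem 17). Even granting the UGC, this improves on [13] in the ratio, the alphabet and the completeness.

Several ingredients come from earlier work. The placement of the slots is that of [13]. Lemma 6 is a robust PCP in the sense of [2], in the spirit of the linear-length PCPs built from algebraic geometry codes in [3]. It uses routing as in [19], multiplication codes [15], a vanishing certificate as in [4], and the idea of encoding the coefficients of the constraints, which appears in [14]. Amplifying a gap with dispersers is standard [5, 24], as is splitting a formula into large random bundles [1].

## 2 Problem Statement and Preliminaries

We keep the notation of [13]. An instance $I$, of length $|I|$, has a grid with $n$ slots, a dictionary of $m$ words over $\ell\ge2$ letters, and a nonnegative weight for each letter. A slot is a horizontal or vertical run of cells, and parallel slots are disjoint. A feasible solution gives words of the right length to some of the slots, so that the words agree in shared cells. Its weight is the total weight of the letters on the grid, each cell being counted once.

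In our hard instances all letters have weight 1 and all slots have different lengths, so it does not matter whether words may be reused. Algorithms are deterministic, and $\log$ has base 2. We write $\operatorname{dist}$ for relative Hamming distance, with distance 1 to the empty set.

Some corollaries use the hypothesis of Stearns and Hunt [21], in an equivalent form given in [16].

**Conjecture 1 (Satisfiability Hypothesis, SH).** For every $\delta>0$, 3-SAT with $s$ clauses cannot be solved in time $2^{O(s^{1-\delta})}$.

It is convenient to separate the combinatorics of a crossword from its geometry.

**Definition 2.** An $h'\times h$ *board* has $h'$ rows, each with a list of strings of length $h$, and $h$ columns, each with a list of strings of length $h'$. Let $A$ be a set of rows and $B$ a set of columns. The pair $(A,B)$ is *fillable* if one can choose a listed string for every member of $A$ and of $B$ so that the choices agree in all cells of $A\times B$. The board is *solvable* if the pair of all rows and all columns is fillable. It is *$u$-blocked* if no pair with $|A|\ge h'/4$ and $|B|\ge u$ is fillable.

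**Proposition 3.** Given an $h\times h$ board, one can construct in polynomial time a crossword over the same alphabet, with $n=4h$ slots of distinct lengths, such that:

1. if the board is solvable, then the grid can be filled completely;
2. if the board is $u$-blocked for an integer $1\le u\le h/4$, then every feasible solution fills less than a $(\frac12+\frac{2u}{n})$-fraction of the cells.

*Proof.* Form a $2h\times2h$ board from four blocks, with the given board in the two diagonal blocks and its transpose in the other two. The list of a row or column consists of all concatenations of a string allowed by its first block and a string allowed by its second. If the given board is solvable, so is this one.

Suppose the given board is $u$-blocked, and take a fillable pair of the large board. Let it have $a_1$ and $a_2$ rows in the top and bottom halves, and $b_1$ and $b_2$ columns in the left and right halves. The four blocks give
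$$a_1\ge\tfrac h4\Rightarrow b_1<u,\qquad b_1\ge\tfrac h4\Rightarrow a_2<u,\qquad a_2\ge\tfrac h4\Rightarrow b_2<u,\qquad b_2\ge\tfrac h4\Rightarrow a_1<u.$$
Since $u\le h/4$, no two consecutive terms of the cyclic sequence $a_1,b_1,a_2,b_2$ are both at least $h/4$. If two opposite terms are that large, the other two are below $u$. If at most one term is, the sum is below $2h$. In both cases the sum is at most $2h+2u-1$.

Now let $\Lambda=15h^2$. For $i\in[2h]$, place a horizontal slot of length $\Lambda+2h+i$ in row $2i-1$, starting in column 1. Also place a vertical slot of length $\Lambda+4h+i$ in column $2i-1$, starting in row 1. Every horizontal slot crosses every vertical one. For each listed string of the large board, create a word for the corresponding slot. It carries the string in the shared cells and a fixed letter elsewhere. The lengths are distinct, so the sets of slots that can be filled together are exactly the fillable pairs. This proves (1).

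Each slot has at least $\Lambda$ unshared cells, so the grid has at least $4h\Lambda$ cells. In case (2), a solution fills at most $(2h+2u-1)(\Lambda+6h)<(2h+2u)\Lambda$ of them. ∎

## 3 Parameterized by Total Number of Slots

We begin with the upper bound. It is the approximation algorithm of [13], except that we guess letters instead of words.

**Theorem 4.** For every integer $1\le t\le n/2$, CP-Opt can be approximated within $\frac12+\frac tn$ in time $\ell^{O(tn)}|I|^{O(1)}$, with or without word reuse.

*Proof.* Let $q=\lfloor n/(2t)\rfloor\ge n/(4t)$, and split the vertical slots into $q$ groups of size at most $4t$. For each group, we solve exactly the instance formed by this group and all horizontal slots. This instance has at most $4tn$ shared cells. We try every set of slots to be filled, and every choice of letters for the cells shared by two of these slots. What remains is a maximum weight assignment of words to slots, which takes polynomial time. We repeat everything with the two directions exchanged and return the best solution found.

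By symmetry, assume that the horizontal words of an optimal solution cover cells of total weight $x\ge \mathrm{OPT}/2$. Some group covers at least a $1/q$ share of the remaining weight. We therefore obtain at least $x+(\mathrm{OPT}-x)/q\ge(\frac12+\frac1{2q})\mathrm{OPT}\ge(\frac12+\frac tn)\mathrm{OPT}$. ∎

The rest of this section shows that the guessed bits can encode an arbitrary formula of proportional size, for every $t$.

**Overview.** The reduction has two steps. First we turn a formula with $s$ clauses into a system of tests on $N=O(s)$ bits. If the formula is unsatisfiable, every assignment to these bits is far from passing the tests.

Then we distribute the system over an $h\times h$ board. Each row stores $O(N/h)$ bits, in such a way that any quarter of the rows store almost all bits. Each column checks tests that involve $O(N/u)$ bits, in such a way that any $u$ columns check almost all tests. A row and a column then have $O(N/(uh))$ bits in common on average. These fit in their shared cell as long as $N$ is a small multiple of $uh\log\ell$.

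We now define the intermediate problem.

**Definition 5.** A *test system* has a set $\Omega$ of $N$ *positions* and $M$ *tests*. A test $\tau$ has a scope $\Omega_\tau\subseteq\Omega$ and an explicit list $L_\tau\subseteq\{0,1\}^{\Omega_\tau}$ of accepted views. All scopes have the same size, and all positions lie in the same number of scopes. For $\pi\in\{0,1\}^\Omega$, let
$$\operatorname{err}(\pi)=\mathbb E_\tau\,\operatorname{dist}(\pi|_{\Omega_\tau},L_\tau),$$
where $\tau$ is a uniformly random test. The system is *satisfiable* if $\operatorname{err}(\pi)=0$ for some $\pi$. It is *$\delta$-far* if $\operatorname{err}(\pi)\ge\delta$ for all $\pi$.

### 3.1 From Formulas to Test Systems

**Lemma 6.** There are constants $C_0,\delta>0$ with the following property. From a 3-CNF formula $\phi$ with $s$ clauses one can compute, in time $2^{O(s^{2/5})}$, a test system with $s\le N\le C_0s$ and $M\ge s^{3/5}$, in which every position lies in 10 scopes. The system is satisfiable if $\phi$ is, and $\delta$-far otherwise.

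The proof needs three tools. Let $\mathbb F$ be the field with 1024 elements. For a 5-tuple $x$, let $x[e\to j]$ denote $x$ with its $e$-th coordinate replaced by $j$. The first tool arranges the formula so that each constraint involves a single line of a cube.

**Lemma 7.** From a 3-CNF formula $\phi$ with at most $k^5$ clauses one can compute, in time polynomial in $k$, directions $e_1,\dots,e_{31}\in[5]$ and polynomials $P_{r,i}$ over $\mathbb F$ of degree at most 3, for $r\in[31]$ and $i\in[k]^5$, with the following property. The formula $\phi$ is satisfiable if and only if some $X:[k]^5\to\mathbb F^{30}$ satisfies
$$P_{r,i}\big(X(i[e_r\to1]),\dots,X(i[e_r\to k])\big)=0\qquad\text{for all } r,i.\tag{1}$$

*Proof.* Repeat literals and clauses so that there are exactly $k^5$ clauses, each with three literals. Index the literal occurrences by $o=(a,i)\in[3]\times[k]^5$. Let $\sigma$ be a permutation of the occurrences whose cycles are the sets of occurrences of the variables.

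Any permutation of a product $Y\times Z$ can be carried out in three steps. Join $z$ to $z'$ by an edge whenever some $(y,z)$ is sent to some $(y',z')$. This gives a $|Y|$-regular bipartite multigraph, whose edges we properly color with the elements of $Y$ by König's theorem. An element whose edge has color $y^*$ moves along
$$(y,z)\to(y^*,z)\to(y^*,z')\to(y',z').$$
Each step is a permutation. Apply this with $Y=[3]\times[k]$ and $Z=[k]^4$, and recurse on the middle step for each $y^*$. We obtain $\sigma=\sigma_9\circ\dots\circ\sigma_1$, where each $\sigma_l$ fixes four specified coordinates of $i$.

Introduce unknowns $X_l(o)$ for $0\le l\le9$, which makes 30 unknowns for each $i$. Impose the equations
$$X_l(\sigma_l(o))=X_{l-1}(o)\quad(l\in[9]),\qquad X_9(o)=X_0(o),\qquad\prod_{a=1}^3\big(X_0(a,i)-b_{a,i}\big)=0,$$
where $b_{a,i}$ is 1 for a positive literal and 0 for a negative one. There are 31 equations for each $i$, and they have the form (1).

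The first two families can be satisfied exactly when $X_0\circ\sigma=X_0$, that is, when $X_0$ gives a single value to each variable of $\phi$. A satisfying assignment therefore yields a solution. Conversely, given a solution, we satisfy $\phi$ by making a variable true exactly when its value is 1. ∎

The second tool is a pair of codes over the fixed field $\mathbb F$.

**Lemma 8.** Given $k$, one can compute in time polynomial in $k$ a set $E$ disjoint from $[k]$, with $k\le|E|=O(k)$, and linear spaces $V\subseteq W$ of functions $[k]\cup E\to\mathbb F$, such that:

1. $V$ contains the constants, and functions $\lambda_1,\dots,\lambda_k$ such that $\lambda_j$ equals 1 at $j$ and 0 on the rest of $[k]$;
2. the product of any four members of $V$ lies in $W$;
3. every nonzero member of $W$ is nonzero on at least half of $E$.

*Proof.* Let $K\ge32$ be a power of 32. The tower of Garcia and Stichtenoth [10] contains a function field over $\mathbb F$ of genus at most $K$, with a rational place $P_\infty$ and $31K$ further rational places. The evaluations at these places of a basis of the Riemann–Roch space $L(dP_\infty)$, for $d<31K$, can be computed in time polynomial in $K$ [20].

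Take the least such $K\ge k$. Identify $k$ of the $31K$ places with $[k]$, and let $E$ consist of the others. Put $V=L(3KP_\infty)$ and $W=L(12KP_\infty)$, which gives (2). Since $3K-k$ is at least twice the genus, the Riemann–Roch theorem shows that vanishing on $[k]$ imposes $k$ independent conditions on $V$. This gives (1). A nonzero member of $W$ has at most $12K$ zeros, while $|E|\ge30K$. This gives (3). ∎

For a space $U$ of functions, let $U^{\otimes d}$ be the span of the functions $x\mapsto f_1(x_1)\cdots f_d(x_d)$ with $f_1,\dots,f_d\in U$. By (3) and induction on $d$, a nonzero member of $W^{\otimes d}$ is nonzero on at least a $2^{-d}$-fraction of $E^d$. We may therefore identify it with its restriction to $E^d$. The third tool is the local testability of such spaces.

**Theorem 9 (Viderman [23]).** For all $d\ge3$ and $\gamma>0$ there is $\rho>0$ with the following property. Let $U\subseteq\mathbb F^E$ be a linear code of relative distance at least $\gamma$, let $f:E^d\to\mathbb F$, and let $H$ be a uniformly random axis-parallel hyperplane of $E^d$. Then
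$$\mathbb E_H\operatorname{dist}(f|_H,U^{\otimes(d-1)})\ge\rho\cdot\operatorname{dist}(f,U^{\otimes d}).$$

Applying this for $d=5,4,3$ gives the same inequality, with a smaller constant, for a uniformly random two-dimensional axis-parallel plane of $E^5$.

*Proof of Lemma 6.* Let $k=\lceil s^{1/5}\rceil$ and apply Lemmas 7 and 8. For $i\in[k]^5$, put $\lambda_i(x)=\prod_{e=1}^5\lambda_{i_e}(x_e)$. For $F\in(V^{\otimes5})^{30}$ and $r\in[31]$, define
$$\Phi_r[F](x)=\sum_{i\in[k]^5}\lambda_i(x)\,P_{r,i}\big(F(x[e_r\to1]),\dots,F(x[e_r\to k])\big).$$
We use three properties of this function.

- It lies in $W^{\otimes5}$. Indeed, each component of $x\mapsto F(x[e\to j])$ lies in $V^{\otimes5}$, and each $P_{r,i}$ has degree at most 3.
- Its value at $i\in[k]^5$ is the left-hand side of (1) for $X=F|_{[k]^5}$.
- Its value at $x\in E^5$ is determined by the values of $F$ on the line of $E^5$ through $x$ in direction $e_r$. This holds because a member of $W$ is determined by its values on $E$.

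**Construction.** At every point $x\in E^5$ we store a vector $F(x)\in\mathbb F^{30}$ and elements $G_{r,e}(x)\in\mathbb F$ for $r\in[31]$ and $e\in[5]$. These 185 field elements occupy 1850 positions. There is one test for each axis-parallel plane $\Pi$ of $E^5$, and its scope consists of the positions at the points of $\Pi$. It accepts a view if:

- (a) on $\Pi$, each component of $F$ lies in $V^{\otimes2}$ and each $G_{r,e}$ lies in $W^{\otimes2}$;
- (b) $G_{r,e}(x[e\to j])=0$ for both directions $e$ of $\Pi$ and all $r\in[31]$, $x\in\Pi$, $j\in[k]$;
- (c) $\Phi_r[F](x)=\sum_{e=1}^5G_{r,e}(x)$ for all $x\in\Pi$ and all $r$ such that $e_r$ is a direction of $\Pi$.

In (b) and (c), values at points with a coordinate in $[k]$ are obtained by extending the lines of $\Pi$ to members of $W$.

We have $N=1850|E|^5$ and $M=10|E|^3$, and every position lies in 10 scopes. A scope has $O(s^{2/5})$ positions, so the lists can be computed by enumeration.

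**Completeness.** Let $X$ solve (1), and put $F=\sum_i\lambda_iX(i)$. Then each $\Phi_r[F]$ vanishes on $[k]^5$. Extend $\lambda_1,\dots,\lambda_k$ to a basis of $W$ by functions that vanish on $[k]$, and expand $\Phi_r[F]$ in the product basis. The coefficient of $\lambda_i$ is $\Phi_r[F](i)=0$. Every other basis element has a factor that vanishes on $[k]$. Grouping the terms by the coordinate of such a factor gives $\Phi_r[F]=\sum_eG_{r,e}$, where $G_{r,e}\in W^{\otimes5}$ vanishes whenever $x_e\in[k]$. These functions pass every test.

**Soundness.** Suppose $\operatorname{err}(\pi)<\delta$. Below, $O(\cdot)$ hides absolute constants. All but a $\delta$-fraction of the planes have a nonempty list. For each such plane $\Pi$, let $v_\Pi$ be an accepted view closest to $\pi$.

By (a), each of the 185 components of $\pi$ has expected distance $O(\delta)$ from $V^{\otimes2}$ or $W^{\otimes2}$, as appropriate, on a random plane. By Theorem 9, $\pi$ is within distance $O(\delta)$ of an assignment $\tilde\pi$ given by some $\tilde F\in(V^{\otimes5})^{30}$ and $\tilde G_{r,e}\in W^{\otimes5}$.

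Hence $v_\Pi$ and $\tilde\pi|_\Pi$ differ, on average, at an $O(\delta)$-fraction of the points of $\Pi$. The components of both lie in $W^{\otimes2}$. So they are either equal or differ at a quarter of the points or more. It follows that $\tilde\pi$ is accepted on all but an $O(\delta)$-fraction of the planes. Since there are only ten orientations, the same holds among the planes of each orientation.

By (b) and (c), each of the functions
$$x\mapsto\tilde G_{r,e}(x[e\to j])\qquad\text{and}\qquad\Phi_r[\tilde F]-\sum_e\tilde G_{r,e}$$
vanishes on all but an $O(\delta)$-fraction of $E^5$. These functions belong to $W^{\otimes5}$, so for a small enough constant $\delta$ they are identically zero. The first family shows that every $\tilde G_{r,e}$ vanishes on $[k]^5$. The second then shows that every $\Phi_r[\tilde F]$ does too. Thus $\tilde F|_{[k]^5}$ solves (1), and $\phi$ is satisfiable. ∎

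### 3.2 From Test Systems to Crosswords

A *$(u,\eta)$-cover* of a set $U$ is a sequence of subsets of $U$, any $u$ of which together miss at most $\eta|U|$ elements. This is the usual notion of a disperser. We need covers whose sets are as small as possible up to a constant factor.

**Lemma 10.** For every $\eta\in(0,1)$ there is a constant $C$ with the following property. Given integers $1\le u\le h$ and a set $U$ with $|U|\ge Cu\ln(eh/u)$, one can compute in time $2^{O(h)}|U|^{O(1)}$ a $(u,\eta)$-cover of $U$ by $h$ sets of size at most $C|U|/u$.

*Proof.* We build $2h$ sets. Let $\beta=\ln(4/\eta)$ and $D=\min(2h,\lceil2\beta h/u\rceil)$. We process the elements of $U$ one at a time, inserting each into $D$ of the sets.

For $B\subseteq[2h]$ with $|B|=u$, let $z(B)$ be the number of processed elements that lie in no set indexed by $B$. Put $\Psi=\sum_B2^{z(B)}$. A uniformly random $D$-subset of $[2h]$ avoids a fixed $B$ with probability at most $e^{-\beta}=\eta/4$. So some way of inserting the next element multiplies $\Psi$ by at most $1+\eta/4$, and we find it by enumeration.

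At the end, $2^{z(B)}\le\binom{2h}{u}e^{\eta|U|/4}$ for every $B$. If $C\ge8/\eta$, then
$$z(B)\ln2\le2u\ln(eh/u)+\eta|U|/4\le\eta|U|/2,$$
so $z(B)\le\eta|U|$. The average size of a set is $D|U|/(2h)\le(\beta+1)|U|/u$. We keep the $h$ smallest sets, each of which has size at most twice this average. ∎

The next lemma builds a board from one cover for the rows and one for the columns.

**Lemma 11.** Consider a test system on $N$ positions, a prime $P$ with $N\le P\le2N$, a number $\eta>0$ and an integer $g\ge1$. Suppose we are given:

- a $(\lceil h'/4\rceil,\eta)$-cover $R_1,\dots,R_{h'}$ of $\mathbb Z_P$ by sets of size at most $r$;
- a $(u,\eta)$-cover $Q_1,\dots,Q_{2h}$ of the set of tests, such that the union $\Gamma_b$ of the scopes of the tests in $Q_b$ has size at most $\gamma$ for every $b$.

Let $\chi=2h'r^2\gamma^2/(gN^2)$, and assume that $\chi<1$ or $u\chi\le\eta N$. Then one can construct an $h'\times h$ board over the alphabet $\{0,1\}^g$, in time $2^{r+\gamma}$ times a polynomial in $g$ and the input length. The board is solvable if the system is satisfiable, and $u$-blocked if the system is $5\eta$-far.

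*Proof.* Identify the positions with distinct elements of $\mathbb Z_P$. For $y\in\mathbb Z_P\setminus\{0\}$ and $z\in\mathbb Z_P$, let $S_a$ be the set of positions $p$ with $yp+z\in R_a$. Call $p\in\Gamma_b$ *crowded for $b$* if some $S_a$ contains $p$ and satisfies $|S_a\cap\Gamma_b|>g$.

Choose $y$ and $z$ uniformly at random. Two distinct positions are then sent to a uniformly random pair of distinct elements, so they lie in a common $S_a$ with probability at most $h'r^2/N^2$. A position that is crowded for $b$ shares some $S_a$ with at least $g$ other positions of $\Gamma_b$. Hence the expected number of positions crowded for $b$ is at most $\gamma^2h'r^2/(gN^2)=\chi/2$.

By enumeration, we find $y,z$ for which the average of this number over $b\in[2h]$ is at most $\chi/2$. At least $h$ indices $b$ then have at most $\chi$ crowded positions, and we keep $h$ of them as columns. By the assumption on $\chi$, any $u$ of these columns have at most $\eta N$ crowded positions in total.

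The letter in cell $(a,b)$ records the bits of the first $g$ positions of $S_a\cap\Gamma_b$, padded with zeros if there are fewer. The list of row $a$ consists of the strings obtained in this way from all assignments to $S_a$. The list of column $b$ consists of the strings obtained from the assignments to $\Gamma_b$ that pass all tests in $Q_b$. An assignment that passes every test solves the board.

Now let $(A,B)$ be fillable, with $|A|\ge h'/4$ and $|B|=u$. Fix assignments $\pi_a$ to $S_a$ for $a\in A$, and $\pi'_b$ to $\Gamma_b$ for $b\in B$, that produce the chosen strings. For each position $p$, choose a row $a\in A$ with $p\in S_a$ and put $\pi(p)=\pi_a(p)$. If there is no such row, put $\pi(p)=0$.

Call $p$ *bad* if there is no such row, or if $p$ is crowded for some $b\in B$. There are at most $\eta P+\eta N\le3\eta N$ bad positions. If $b\in B$ and $p\in\Gamma_b$ is not bad, then $p$ is recorded in the cell that $b$ shares with the row chosen for $p$. Hence $\pi'_b(p)=\pi(p)$.

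All but an $\eta$-fraction of the tests lie in some $Q_b$ with $b\in B$. For such a test, $\pi'_b$ gives an accepted view that differs from $\pi$ only at bad positions. A random position of a random scope is uniform in $\Omega$, so $\operatorname{err}(\pi)\le\eta+3\eta$. Thus the system is not $5\eta$-far. ∎

We can now prove our main theorem.

**Theorem 12.** There are an absolute constant $c>0$ and a deterministic algorithm with the following behavior. Its input consists of integers $\ell\ge2$, $n$ divisible by 4 and $1\le t\le n/2$, and a 3-CNF formula $\phi$ with at most $c\,tn\log\ell$ clauses. In time $\ell^{O(n)}$ it outputs a crossword over $\ell$ letters, with $n$ slots of distinct lengths, such that:

- (Yes case) if $\phi$ is satisfiable, the grid can be filled completely;
- (No case) otherwise, every feasible solution fills less than a $(\frac12+\frac tn)$-fraction of the cells.

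*Proof.* Take $C_0$ and $\delta$ from Lemma 6, put $\eta=\delta/5$, and take $C$ from Lemma 10. We will choose $c$ small in terms of these constants, and then a constant $t_0\ge8$ large in terms of $c$.

If $t<t_0$, the formula has $O(n\log\ell)$ clauses, and we decide it by brute force. We output the grid of Proposition 3, with a constant word for every slot if $\phi$ is satisfiable and with no words otherwise.

Assume $t\ge t_0$. Let $h=n/4$, $u=\lfloor t/8\rfloor$ and $g=\lfloor\log\ell\rfloor$, so that $t/16\le u\le h/4$. Repeat clauses until there are exactly $s=\lfloor c\,tn\log\ell\rfloor$ of them. For $t_0$ large enough,
$$16c\,uh\le s\le128c\,uhg.$$
Construct the test system of Lemma 6, and find a prime $P$ with $N\le P\le2N$.

For the rows, apply Lemma 10 to $\mathbb Z_P$, with $h$ sets and threshold $\lceil h/4\rceil$. The size condition holds if $P\ge Ch$. This is true for large $t_0$, because $P\ge s\ge16c\,uh$. The sets have size at most $r=8CN/h$.

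For the columns, apply Lemma 10 to the set of tests, with $2h$ sets and threshold $u$. We have $\ln(2ex)\le2x^{3/5}$ for $x\ge1$. Hence, for large $t_0$,
$$M\ge s^{3/5}\ge(16c)^{3/5}u^{6/5}(h/u)^{3/5}\ge Cu\ln(2eh/u),$$
and the size condition holds. Each $Q_b$ has at most $CM/u$ tests, and each scope has $10N/M$ positions. We may therefore take $\gamma=10CN/u$.

With $h'=h$, the quantity $\chi$ of Lemma 11 satisfies
$$\frac{u\chi}{N}=\frac{12800\,C^4N}{uhg}\le12800\cdot128\,C^4C_0\,c,$$
which is at most $\eta$ for small enough $c$. Lemma 11 gives an $h\times h$ board over $2^g\le\ell$ letters. It is solvable in the Yes case and $u$-blocked in the No case. Since $2u\le t$, Proposition 3 gives the required crossword.

Finally, $h$, $r$, $\gamma$ and $s^{2/5}$ are all $O(n\log\ell)$, so every step takes time $\ell^{O(n)}$. ∎

An algorithm with ratio $\frac12+\frac tn$ distinguishes the two cases, and so does an algorithm for CP-Dec. If either runs in time $T(n)|I|^{O(1)}$ on binary instances, then 3-SAT with $c\,tn$ clauses can be decided in time
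$$T(n)\,2^{O(n)}.\tag{2}$$
We draw two consequences.

**Corollary 13.** Fix an alphabet with at least two letters, and rationals $0<\epsilon<\frac12$ and $0\le\alpha<1$. CP-Opt can be approximated within $\frac12+\epsilon n^{-\alpha}$ in time $2^{O(n^{2-\alpha})}|I|^{O(1)}$. Under SH, for no $\delta>0$ can this be done in time $2^{O(n^{2-\alpha-\delta})}|I|^{O(1)}$, even on grids that can be filled completely.

*Proof.* The upper bound is Theorem 4. For the lower bound, take a formula with $s$ clauses. Let $n$ be the least multiple of 4 for which $t=\lfloor\epsilon n^{1-\alpha}\rfloor$ satisfies $c\,tn\ge s$. Then $n=\Theta(s^{1/(2-\alpha)})$. By (2), the supposed algorithm decides the formula in time $2^{O(n^{2-\alpha-\delta}+n)}$. As $2-\alpha>1$, this is $2^{O(s^{1-\delta'})}$ for some $\delta'>0$. ∎

**Corollary 14.** Each of the following algorithms for CP-Opt on two letters would solve 3-SAT with $s$ clauses in time $2^{o(s/\sqrt{\log s})}$:

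1. an algorithm with a fixed ratio above $\frac12$ and running time $2^{o(n^2/\sqrt{\log n})}|I|^{O(1)}$;
2. a polynomial-time algorithm with ratio $\frac12+\frac{t(n)}n$, where $t(n)\le n/2$ is an efficiently computable integer function with $t(n)=\omega(\sqrt{\log n})$.

*Proof.* In the first case, use (2) with $t=\Theta(n)$ and $n=\Theta(\sqrt s)$. In the second, the least multiple $n$ of 4 with $c\,t(n)\,n\ge s$ is $o(s/\sqrt{\log s})$, and (2) gives time $2^{O(n)}$. ∎

## 4 Approximability in Polynomial Time

The dictionaries of Theorem 12 are exponentially large, so that theorem does not give NP-hardness. To keep them small, we apply Lemma 11 with sets of logarithmic size. We need a form of the PCP theorem and an explicit extractor.

**Theorem 15 (Feige [9]).** For some $\xi>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a $\xi$-fraction of the clauses. This holds even if each clause has three distinct variables and each variable occurs in exactly five clauses.

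**Theorem 16 (Zuckerman [24]).** For all constants $\beta,\eta\in(0,1)$ and all large $\nu$, there is a polynomial-time computable map $\mathrm{Ext}:\{0,1\}^\nu\times[D]\to\{0,1\}^\mu$, with $D=O(\nu)$ and $\mu\ge0.9\beta\nu$, that has the following property. If $B\subseteq\{0,1\}^\nu$ and $|B|\ge2^{\beta\nu}$, then the image of the uniform distribution on $B\times[D]$ is within statistical distance $\eta/2$ of uniform.

Let $U$ be a set with $|U|\le2^{0.9\beta\nu}$, and map $\{0,1\}^\mu$ onto $U$ with fibers as equal as possible. Every fiber has density at least $1/(2|U|)$. The images of the sets $\mathrm{Ext}(b,[D])$ therefore form a $(\lceil2^{\beta\nu}\rceil,\eta)$-cover of $U$ by $2^\nu$ sets of size $O(\nu)$.

**Theorem 17.** For every $\theta\in(0,1)$, it is NP-hard to distinguish between the following two cases, for crosswords over two letters with $n$ slots of distinct lengths:

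- (Yes case) the grid can be filled completely;
- (No case) every feasible solution fills less than a $(\frac12+n^{-1+\theta})$-fraction of the cells.

*Proof.* Take a formula from Theorem 15 with $N$ variables, where we may assume $N$ is large. View the variables as positions and the clauses as tests. This test system has $M=5N/3$ tests and is either satisfiable or $(\xi/3)$-far. Let $\eta=\xi/15$, and find a prime $P$ with $N\le P\le2N$.

For the rows, use the cover above with $U=\mathbb Z_P$, $\beta=0.9$ and the least admissible $\nu$. It has $h'=O(N^{5/4})$ sets of size $O(\log N)$. Its threshold $\lceil h'^{\,0.9}\rceil$ is at most $h'/4$.

For the columns, cover the set of tests using $\beta=\theta/2$. Take the least $\nu$ such that $2^{0.9\beta\nu}\ge M$ and $h=2^{\nu-1}\ge h'$. Then $\nu=O(\log N)$, so each $\Gamma_b$ has size $O(\log N)$. The threshold is $u=\lceil2^{\theta\nu/2}\rceil$.

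With $g=1$ we have $\chi=O(N^{-3/4}\log^4N)<1$. Lemma 11 therefore gives, in polynomial time, a binary $h'\times h$ board that is solvable in the Yes case and $u$-blocked in the No case.

Both $h$ and $h'$ are powers of two. Replace each row by $h/h'$ copies, and repeat the corresponding letter in the strings of every column. This preserves solvability. The board also remains $u$-blocked, because any $h/4$ new rows include copies of at least $h'/4$ old ones.

Now apply Proposition 3. We get $n=2^{\nu+1}$, and for large $N$ both $u\le h/4$ and $2u\le n^\theta$ hold. ∎

Under SH, the exponent $-1$ cannot be approached faster. The algorithm of [13] achieves ratio $\frac12+\frac tn$ in time $m^{O(t)}|I|^{O(1)}$, which is $2^{|I|^{o(1)}}$ when $t=n^{o(1)}$. NP-hardness for such a $t$ would therefore contradict SH.

## 5 Conclusion

We showed that the $O(tn\log\ell)$ bits that suffice to achieve ratio $\frac12+\frac tn$ can encode a formula of proportional size, for every $t$ and every alphabet. Under SH this settles the time needed for every ratio $\frac12+\epsilon n^{-\alpha}$ with $0\le\alpha<1$, up to a factor $n^{o(1)}$ in the exponent.

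We have not determined that factor. Is $n^2/\sqrt{\log n}$ the true exponent of CP-Dec? By Theorem 12, lowering it requires a faster algorithm for 3-SAT. Is there a reduction in the other direction, even though dictionaries are arbitrary tables? Finally, ratio $\frac12+\frac tn$ is achievable in polynomial time for constant $t$, while Corollary 14 only applies to $t=\omega(\sqrt{\log n})$. It would be interesting to know whether every unbounded $t$ is hard, for instance assuming FPT $\ne$ W[1].

## References

[1] S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.

[2] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. *SIAM J. Comput.* 36(4), 2006.

[3] E. Ben-Sasson, Y. Kaplan, S. Kopparty, O. Meir, H. Stichtenoth. Constant rate PCPs for Circuit-SAT with sublinear query complexity. *J. ACM* 63(4), 2016.

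[4] E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. *SIAM J. Comput.* 38(2), 2008.

[5] P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, Dominating Set, and more. FOCS 2017.

[6] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

[7] I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54(3), 2007.

[8] J. Engel, M. Holzer, O. Ruepp, F. Sehnke. On computer integrated rationalized crossword puzzle manufacturing. FUN 2012.

[9] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.

[10] A. Garcia, H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* 61(2), 1996.

[11] M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.

[12] W. Gay, F. G. Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771, 2026.

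[13] L. Gourvès, A. Harutyunyan, M. Lampis, N. Melissinos. Filling crosswords is very hard. ISAAC 2021; arXiv:2109.11203.

[14] V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH. arXiv:2404.08870, 2024.

[15] O. Meir. IP = PSPACE using error-correcting codes. *SIAM J. Comput.* 42(1), 2013.

[16] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[17] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[18] OpenAI. The Unique Games Theorem. Preprint, September 2026.

[19] A. Polishchuk, D. A. Spielman. Nearly-linear size holographic proofs. STOC 1994.

[20] K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert–Varshamov bound. *IEEE Trans. Inf. Theory* 47(6), 2001.

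[21] R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.

[22] C. Strassle, B. Subercaseaux. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.

[23] M. Viderman. A combination of testability and decodability by tensor products. *Random Struct. Algorithms* 46(3), 2015.

[24] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3, 2007.
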